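\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Q}[1]{Q^{(\alpha)}_{#1}(t)}
\newcommand{\Z}[1]{Z^{(\alpha)}_{#1}(t)}

\begin{document}

\title[Isospectral domains for stable processes]{Isospectral domains with equal heat content for stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 1$ and $0<\alpha<2$ we construct a continuum of pairwise non-congruent smooth open subsets of $\Rd$, connected when $d\geq2$, on which the killed rotationally invariant $\alpha$--stable process has the same eigenvalues and the same spectral heat content. The sets are unbounded, but their heat trace and spectral heat content are finite at all positive times. The corresponding question for bounded domains is not settled here.
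\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf X}=\{X_t\}_{t\geq0}$ be the rotationally invariant $\alpha$--stable process in $\Rd$, that is, the L\'evy process with characteristic exponent $|\xi|^{\alpha}$. Throughout the paper $d\geq1$ and $0<\alpha<2$. The jump density of ${\bf X}$ is
\[
K(x)=A_{\alpha,d}\,|x|^{-d-\alpha},
\]
where $A_{\alpha,d}>0$. Let $\Omega\subset\Rd$ be open and let $\tau_\Omega$ be the first exit time from $\Omega$. The process killed at $\tau_\Omega$ has semigroup $e^{-tL_\Omega}$. Here $L_\Omega$, the Dirichlet fractional Laplacian, is the self-adjoint operator in $L^2(\Omega)$ given by the closure of the form
\begin{equation}\label{form}
\frac12\int_{\Rd}\int_{\Rd}\big(u(x)-u(y)\big)^2K(x-y)\,dx\,dy,\qquad u\in C_c^\infty(\Omega).
\end{equation}
When the spectrum of $L_\Omega$ is discrete, we list it with multiplicity as $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$. The \emph{heat trace} and the \emph{spectral heat content} are
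\[
\Z{\Omega}=\sum_{n=1}^\infty e^{-t\lambda_n(\Omega)},\qquad
\Q{\Omega}=\int_\Omega \mathbb{P}^x(\tau_\Omega>t)\,dx .
\]
If $\Omega$ is bounded and $\{\phi_n\}$ is an orthonormal basis of eigenfunctions, then
\begin{equation}\label{Qsum}
\Q{\Omega}=\sum_{n=1}^\infty e^{-t\lambda_n(\Omega)}\Big(\int_\Omega\phi_n\Big)^2 .
\end{equation}

These two functions have been studied in order to read the geometry of $\Omega$ from them. For bounded domains with regular boundary, Ba\~nuelos and Kulczycki \cite{BK} showed that the heat trace gives the surface area as well as the volume. This was extended to Lipschitz domains in \cite{BKS}. Acu\~na Valverde \cite{Acu} found the order of $|\Omega|-\Q{\Omega}$ as $t\downarrow0$. He conjectured that the leading coefficient is a multiple of the surface area for $\alpha\geq1$, and of the fractional perimeter for $\alpha<1$. These leading terms were established by Grzywny, Park and Song \cite{GPS} and by Park and Song \cite{PS}. Behind all this work stands the question of Kac \cite{Kac}, asked for stable processes: do $\Z{\Omega}$ and $\Q{\Omega}$ determine $\Omega$ up to congruence?

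For Brownian motion the eigenvalues do not, as the polygons of Gordon, Webb and Wolpert \cite{GWW} show. Whether there are smooth bounded planar examples is still listed as open in \cite{CK}, although analytic ones have recently been found for the Steklov problem \cite{HST}. The Brownian heat content is compared with the spectrum in \cite{BDK}, and it is known to distinguish triangles \cite{MM}; see also \cite{EGW}. The examples of \cite{GWW} come from reassembling congruent tiles, and they depend on the locality of the Laplacian. The method does not apply to $L_\Omega$, which couples every two points of $\Omega$. We are not aware of any earlier example of non-congruent open sets for which $L_\Omega$ has the same discrete spectrum, counted with multiplicity.

We show that among smooth domains with finite heat trace the answer is negative, even when both functions are given. We call an open set \emph{smooth} if near each boundary point it is one side of a $C^\infty$ hypersurface. For $d=1$ this means a locally finite union of intervals with disjoint closures. We write $B_r$ for the open ball of radius $r$ about the origin.

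\begin{thm}\label{T1}
Let $d\geq1$ and $0<\alpha<2$, and let $h:(0,\infty)\to(0,\infty)$ be increasing and unbounded. There is a family, of the cardinality of the continuum, of pairwise non-congruent smooth open sets $\Omega\subset\Rd$, connected if $d\geq2$, with the following properties.
\begin{enumerate}
\item[$(i)$] The spectrum of $L_\Omega$ is discrete, and $\Z{\Omega}$ and $\Q{\Omega}$ are finite for all $t>0$.
\item[$(ii)$] For every $n\geq1$ and $t>0$, the numbers $\lambda_n(\Omega)$ and $\Q{\Omega}$ are the same for all members of the family.
\item[$(iii)$] $|\Omega\cap B_r|\leq h(r)$ for all large $r$.
\end{enumerate}
\end{thm}

The second result says that any finitely many shapes occur as parts of domains which cannot be told apart. In this case the two functions grow only polynomially as $t\downarrow 0$.

\begin{thm}\label{T2}
Let $R>0$ and let $U_1,\dots,U_m$ be non-empty bounded smooth open subsets of $\Rd$. If $d\geq2$, assume that each $U_i$ is connected and not contained in $\overline{B_R}$. Then there are smooth open sets $\Omega_1,\dots,\Omega_m$, connected if $d\geq2$, with
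\[
U_i\subset\Omega_i,\qquad \Omega_i\cap B_R=U_i\cap B_R,
\]
which have the same discrete spectrum and the same spectral heat content. Moreover, for some $p=p(d,\alpha,m)$,
\[
\Z{\Omega_i}+\Q{\Omega_i}=\mathcal{O}(t^{-p}),\qquad t\downarrow0 .
\]
\end{thm}

These theorems fall short of answering Kac's question for bounded domains. Our sets are unbounded and thin at infinity, like those studied in \cite{BD,Kwa}, and we do not obtain finite volume. The construction spends a volume of order $\lambda^{-d/\alpha}$ on each eigenvalue $\lambda$, and $\sum_n\lambda_n^{-d/\alpha}$ diverges for every non-empty open set. A bounded example would need a different idea.

We now describe the proof. By \eqref{Qsum}, we have to match the eigenvalues and the integrals of the eigenfunctions, and we do so one band of the spectrum at a time. An eigenvalue of one set can be copied approximately into another by adding a distant component which has it as its first eigenvalue. Three difficulties arise.
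\begin{itemize}
\item The integral of a first eigenfunction cannot be prescribed freely. We use resonance with a distant component to bring all the integrals into a range that can be copied.
\item Each new component moves all the eigenvalues already matched. We show that any finite number of eigenvalues and integrals can be controlled independently by translating tiny distant balls. This step uses the long jumps of ${\bf X}$.
\item The higher eigenvalues of the new components must be copied in their turn. A uniform spectral gap and a volume estimate keep this cascade under control.
\end{itemize}

The use of weakly coupled pieces and a degree argument to prescribe finitely many eigenvalues goes back to Colin de Verdi\`ere \cite{CdV}. Hempel, Seco and Simon \cite{HSS} used infinitely many pieces to prescribe the essential spectrum of the Neumann Laplacian. Removing multiplicities by small perturbations is standard since Uhlenbeck \cite{Uhl}.

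The paper is arranged as follows. In \S\ref{sec:weak} we study the effect of distant and of small additions to a set. The control by tiny balls is proved in \S\ref{sec:flex}. In \S\ref{sec:band} we match one band of the spectrum, and in \S\ref{sec:proof} we iterate this step and prove both theorems.

\section{weakly coupled sets}\label{sec:weak}

A non-empty bounded smooth open set will be called \emph{admissible}. The letter $C$ denotes constants depending only on $d$ and $\alpha$. Let $U$ be admissible and let $\lambda$ be a simple eigenvalue of $L_U$ with normalized eigenfunction $\phi$. We call $a=|\int_U\phi|$ the \emph{mean} of $\lambda$, and $(\lambda,a)$ a \emph{pair} of $U$. The number
\[
\theta=a\,\lambda^{d/(2\alpha)}
\]
is the \emph{size} of the pair. It does not change when $U$ is dilated.

The first eigenvalue is simple and has positive mean even if $U$ is disconnected, because replacing $u$ by $|u|$ strictly lowers \eqref{form} when $u$ changes sign. The killed transition density is at most the free one, so $\Z{U}\leq C|U|t^{-d/\alpha}$. This bound and Parseval's identity give
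\begin{equation}\label{count}
\#\{n:\lambda_n(U)\leq\Lambda\}\leq C\,|U|\,\Lambda^{d/\alpha},\qquad
\sum_{n}\Big(\int_U\phi_n\Big)^2=|U|.
\end{equation}
If $U$ and $V$ are admissible and have disjoint closures, then by \eqref{form}, on $L^2(U)\oplus L^2(V)$,
\begin{equation}\label{block}
L_{U\cup V}=\begin{pmatrix}L_U&-J\\-J^*&L_V\end{pmatrix},\qquad
Jv(x)=\int_VK(x-y)v(y)\,dy .
\end{equation}
The operator $J$ is bounded. We always identify the $L^2$ spaces of translates of a set. We write $f\otimes g$ for the operator $u\mapsto\ip{g}{u}f$.

\begin{lem}\label{cont}
Let $U$ and $V$ be admissible.
\begin{enumerate}
\item[$(i)$] As $|x|\to\infty$, the eigenvalues of $U\cup(V+x)$ converge to those of $L_U\oplus L_V$. The means converge for the simple eigenvalues of $L_U\oplus L_V$.
\item[$(ii)$] Let $U_j\supset U$ be admissible sets contained in a fixed ball, with $|U_j\setminus U|\to0$. Then $\lambda_n(U_j)\to\lambda_n(U)$ for every $n$. Every subsequence has a further subsequence along which the orthonormal eigenfunctions converge in $L^2(\Rd)$ to orthonormal eigenfunctions of $U$. In particular, the means converge for the simple eigenvalues of $U$.
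\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ follows from \eqref{block}, since $\|J\|\to0$.

For $(ii)$, we have $\lambda_n(U_j)\leq\lambda_n(U)$. Hence the $n$th eigenfunctions are bounded in $H^{\alpha/2}(\Rd)$, and they are supported in a fixed ball. Along a subsequence they converge for every $n$, weakly in $H^{\alpha/2}$ and strongly in $L^2$, and $\lambda_n(U_j)\to\mu_n\leq\lambda_n(U)$. The limits are orthonormal and vanish almost everywhere outside $U$. As $U$ is smooth, they belong to the closure of $C_c^\infty(U)$ in $H^{\alpha/2}(\Rd)$; see \cite[Theorem 1.4.2.2]{Gri}. Testing against $C_c^\infty(U)$ shows that they are eigenfunctions of $L_U$ with eigenvalues $\mu_1\leq\mu_2\leq\cdots$. Therefore $\mu_n\geq\lambda_n(U)$.
\end{proof}

The next lemma describes resonance between two distant sets.

\begin{lem}\label{res}
Let $(\lambda,a)$ be a pair of $U$ and $(\lambda,b)$ a pair of $V$, with $a,b>0$. For large $|x|$, the two eigenvalues of $U\cup(V+x)$ which tend to $\lambda$ are simple. As $|x|\to\infty$, the mean of the lower one tends to $(a+b)/\sqrt2$, and the mean of the upper one tends to $|a-b|/\sqrt2$.
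\end{lem}

\begin{proof}
Put $\varepsilon=K(x)$. Since $K(x+z)=\varepsilon(1+o(1))$ uniformly for bounded $z$, we have in operator norm
\[
L_{U\cup(V+x)}=L_U\oplus L_V-\varepsilon\big(T+o(1)\big),\qquad T=\one_U\otimes\one_V+\one_V\otimes\one_U .
\]
Let $\phi$ and $\psi$ be the normalized eigenfunctions with integrals $a$ and $b$, and let $P$ be the projection onto their span. In this basis $PTP$ is $ab\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Let $f$ be a normalized eigenfunction for one of the two eigenvalues $\mu$ near $\lambda$. Then $\mu-\lambda$ and $f-Pf$ are $\mathcal{O}(\varepsilon)$. Applying $P$ to the eigenvalue equation gives
\[
\varepsilon^{-1}(\lambda-\mu)Pf=PTPf+o(1).
\]
The two eigenfunctions are orthogonal. So up to sign they converge to $(\phi\pm\psi)/\sqrt2$, and $\varepsilon^{-1}(\lambda-\mu)\to\pm ab$.
\end{proof}

We can now build the components which will carry the copied pairs.

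\begin{lem}\label{gadget}
There are constants $\beta>0$ and $\gamma>1$, depending only on $d$ and $\alpha$, with the following property. For all $\lambda>0$ and $\theta\in[\beta/3,8\beta]$ there is a finite union $W(\lambda,\theta)$ of balls with disjoint closures whose first pair has eigenvalue $\lambda$ and size $\theta$, and
\[
\lambda_2(W(\lambda,\theta))\geq\gamma\lambda,\qquad |W(\lambda,\theta)|\leq C\lambda^{-d/\alpha}.
\]
\end{lem}

\begin{proof}
Let $\theta(W)$ be the size of the first pair of $W$, and let $\theta_0=\theta(B_1)$. By Lemma \ref{res}, $\theta(W\cup(W+x))\to\sqrt2\,\theta(W)$ as $|x|\to\infty$. Doubling ten times gives a union of $N=2^{10}$ balls with $\theta>31\theta_0$. By Lemma \ref{cont}$(ii)$, the union of $B_1$ and $N-1$ tiny balls has $\theta<1.1\,\theta_0$.

Join these two configurations by a continuous path of configurations of $N$ balls with disjoint closures. One can shrink the balls, move them, and expand them again; if $d=1$, label them from left to right. After rescaling each ball to $B_1$, the operator along the path is $\bigoplus_i r_i^{-\alpha}L_{B_1}$ plus a bounded operator which varies continuously. Here the $r_i$ are the radii. Hence $\theta(W)$, $\lambda_2/\lambda_1$ and $|W|\lambda_1^{d/\alpha}$ are continuous along the path.

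The first of these takes every value in $[\beta/3,8\beta]$, where $\beta=3.6\,\theta_0$. By compactness, the second is at least some $\gamma>1$ and the third is bounded. A dilation gives the required first eigenvalue.
\end{proof}

Finally, we record how components will be joined.

\begin{lem}\label{join}
Let $U$ be admissible, let $\Gamma$ be compact and let $O$ be a bounded neighbourhood of $\Gamma$. There is an admissible set $D$ with $U\cup\Gamma\subset D\subset U\cup O$. If $U\cup\Gamma$ is connected, $D$ can be taken connected.
\end{lem}

\begin{proof}
Write $U=\{f>0\}$, where $f$ is smooth and $\nabla f\neq0$ on $\{f=0\}$. Let $\chi\geq0$ be smooth, supported in $O$ and positive on $\Gamma$. For large $\eta$, the set $D=\{f+\eta\chi>0\}$ satisfies the two inclusions.

Consider a zero of $f+\eta\chi$. If $\chi=0$ there, the gradient equals $\nabla f\neq0$. If $\chi>0$, the gradient equals $\chi\nabla(f/\chi)$, which is non-zero provided $-\eta$ is a regular value of $f/\chi$. By Sard's theorem we can choose $\eta$ in this way. For the last assertion, keep the component which contains $U\cup\Gamma$.
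\end{proof}

\section{flexible sets}\label{sec:flex}

\begin{definition}\label{flexdef}
Let $R,\Lambda>0$. An admissible set $U$ is $(R,\Lambda)$--flexible if the following conditions hold.
\begin{enumerate}
\item[$(a)$] $\Lambda$ is not an eigenvalue, and the $M\geq0$ eigenvalues below $\Lambda$ are simple and have positive means.
\item[$(b)$] Finitely many components of $U$ are designated as movable. They are balls whose closures do not meet $\overline{B_R}$.
\item[$(c)$] $U$ belongs to a family of admissible sets $U(s)$, with $s$ in an open subset of $\R^{2M}$, obtained by translating the movable balls continuously in $s$. All $U(s)$ satisfy $(a)$ and $(b)$ with the same $M$. The map from $s$ to the list of the first $M$ pairs of $U(s)$ is a homeomorphism onto an open subset of $\R^{2M}$.
\end{enumerate}
If $M=0$, no movable balls are needed.
\end{definition}

Thus every sufficiently small change in the pairs below $\Lambda$ can be produced by small translations of the movable balls, and the resulting set is again flexible. We call this \emph{adjusting} the set. The main result of this section is that every admissible set is close to a flexible one.

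\begin{prop}\label{flex}
Let $U$ be admissible, let $R,\delta>0$, and suppose that $\Lambda>0$ is not an eigenvalue of $U$. One can make $U$ into an $(R,\Lambda)$--flexible set by adding finitely many balls, so that the following statements hold.
\begin{enumerate}
\item[$(i)$] The closures of the added balls are disjoint from each other and from $\overline U\cup\overline{B_R}$. Their total volume is less than $\delta$, and the movable balls are among them.
\item[$(ii)$] The number of eigenvalues below $\Lambda$ is unchanged, and each of them moves by less than $\delta$. So do the means of those which were simple.
\end{enumerate}
\end{prop}

The proof uses the following form of the eigenvalue equation. Let $\mu<\lambda_1(V)$. By \eqref{block}, $(u,v)$ is an eigenfunction of $U\cup V$ with eigenvalue $\mu$ if and only if
\begin{equation}\label{schur}
v=(L_V-\mu)^{-1}J^*u,\qquad (L_U-\mu)u=J(L_V-\mu)^{-1}J^*u .
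\end{equation}
For $x\notin\overline U$, let $k_x\in L^2(U)$ be the function $y\mapsto K(x-y)$. The next lemma is a simple case of the uniqueness theorem of M. Riesz \cite{Rie}.

\begin{lem}\label{anti}
If $0\neq\phi\in L^2(U)$, there are points $x$ with $|x|$ arbitrarily large and $\ip{k_x}{\phi}\neq0$.
\end{lem}

\begin{proof}
Outside $\overline U$, the distribution $(-\Delta)^{\alpha/2}\phi$ equals $-\ip{k_x}{\phi}$. If the lemma were false, this distribution would have compact support. Then both $\hat\phi(\xi)$ and $|\xi|^\alpha\hat\phi(\xi)$ would be real analytic. Restrict them to a line through the origin on which $\hat\phi$ does not vanish identically. It follows that $|\tau|^\alpha$, for real $\tau$ near $0$, agrees with a meromorphic function. This is false for $0<\alpha<2$.
\end{proof}

\begin{lem}\label{simple}
In the setting of Proposition \ref{flex}, one can add finitely many balls, subject to $(i)$ and $(ii)$, so that all eigenvalues below $\Lambda$ become simple with positive means.
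\end{lem}

\begin{proof}
Fix $x\notin\overline U\cup\overline{B_R}$. Let $V$ be the ball of radius $r$ about $x$, and let $r\downarrow0$. Put $\eta=\ip{\one_V}{L_V^{-1}\one_V}$, which is a positive constant times $r^{d+\alpha}$. We have
\[
\|J^*u-\ip{k_x}{u}\one_V\|=\mathcal{O}(r^{1+d/2})\|u\|,\qquad \|L_V^{-1}\|=\mathcal{O}(r^\alpha),
\]
and $(L_V-\mu)^{-1}=L_V^{-1}+\mathcal{O}(r^{2\alpha})$ for $0\leq\mu\leq\Lambda$. For eigenfunctions of bounded norm with $\mu<\Lambda$, \eqref{schur} therefore gives
\begin{equation}\label{tiny}
(L_U-\mu)u=\eta\big(\ip{k_x}{u}k_x+o(1)\big),\qquad \int_Vv=\eta\big(\ip{k_x}{u}+o(1)\big).
\end{equation}

Suppose first that $\lambda<\Lambda$ has an eigenspace $E$ of dimension at least two. Let $P$ be the projection onto $E$, and choose $x$ with $Pk_x\neq0$ by Lemma \ref{anti}. We claim that for small $r$ the eigenvalues of $U\cup V$ near $\lambda$ are not all equal. Suppose they all equal $\mu_r$ along a sequence $r\to0$. Apply $P$ to \eqref{tiny} and pass to a subsequence, using Lemma \ref{cont}$(ii)$. Then $(\lambda-\mu_r)/\eta$ has a limit $c$, and
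\[
c\,\phi=\ip{k_x}{\phi}Pk_x\qquad\text{for all }\phi\in E.
\]
An operator of rank one on $E$ cannot be a multiple of the identity, so the claim holds. Hence one tiny ball increases the number of distinct eigenvalues below $\Lambda$. After finitely many steps they are all simple.

Now let $\lambda<\Lambda$ be simple, with normalized eigenfunction $\phi$, and suppose $\int_U\phi=0$. Let $S$ be the inverse of $L_U-\lambda$ on $\phi^\perp$, extended by $S\phi=0$. Normalize the perturbed eigenfunction by $\ip{u}{\phi}=1$. From \eqref{tiny} we obtain $u=\phi+\eta(\ip{k_x}{\phi}Sk_x+o(1))$. Thus
\[
\int_Uu+\int_Vv=\eta\Big(\ip{k_x}{\phi}\big(1+\ip{S\one_U}{k_x}\big)+o(1)\Big).
\]
Since $\|k_x\|\to0$ as $|x|\to\infty$, Lemma \ref{anti} lets us choose $x$ so that the leading coefficient is not zero. The mean is then positive for small $r$. By Lemma \ref{cont}$(ii)$, the other eigenvalues below $\Lambda$ stay simple and their positive means stay positive. Finitely many such steps finish the proof, and each can be made as small as we wish.
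\end{proof}

\medskip
{\bf Proof of Proposition \ref{flex}:}
By Lemma \ref{simple}, we may assume that the eigenvalues below $\Lambda$ are $\lambda_1<\dots<\lambda_M$, with $a_k=\int_U\phi_k>0$. We may also assume $M\geq1$. For small $r$ and $0\leq\lambda\leq\Lambda$, set
\[
g_r(\lambda)=\ip{\one}{(L_{B_r}-\lambda)^{-1}\one}=r^{d+\alpha}\sum_{n=0}^\infty q_n(r^\alpha\lambda)^n,\qquad q_n=\ip{\one}{L_{B_1}^{-n-1}\one}>0 .
\]
If $\sum_kc_kg_r(\lambda_k)=0$ for all small $r$, then $\sum_kc_k\lambda_k^n=0$ for all $n$, and so all $c_k$ vanish. Consequently there are arbitrarily small radii $r_1,\dots,r_M$ for which the matrix $G_{ki}=g_{r_i}(\lambda_k)$ is invertible. Fix such radii, small enough for the volume bound and with $\lambda_1(B_{r_i})>2\Lambda$.

Fix a unit vector $e$, and let $s$ range over a small closed ball about $(1,2,\dots,2M)\in\R^{2M}$. For large $\rho$, let $V_l$ be a ball centered at $\rho s_le$, where $V_i$ and $V_{M+i}$ both have radius $r_i$. Put
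\[
V=\bigcup_{l=1}^{2M}V_l,\qquad U(s)=U\cup V,\qquad \varepsilon=K(\rho e),\qquad\kappa_l=s_l^{-d-\alpha}.
\]
As $\rho\to\infty$ we have, in operator norm and uniformly in $s$,
\[
J=\varepsilon\Big(\one_U\otimes\sum_l\kappa_l\one_{V_l}+o(1)\Big),\qquad L_V=\bigoplus_lL_{V_l}+\mathcal{O}(\varepsilon).
\]
Hence $U(s)$ has exactly $M$ eigenvalues in $(0,\Lambda]$. They are simple, and their pairs $(\lambda_k(s),a_k(s))$ tend to $(\lambda_k,a_k)$. For fixed large $\rho$ these pairs are smooth functions of $s$, because $s$ enters \eqref{block} only through bounded operators which depend smoothly on it.

Normalize the $k$th eigenfunction $(u,v)$ by $\ip{u}{\phi_k}=1$. The right side of the second equation in \eqref{schur} is $\mathcal{O}(\varepsilon^2)$, so $u=\phi_k+\mathcal{O}(\varepsilon^2)$. The first equation then gives
\[
v=\varepsilon\Big(a_k\sum_l\kappa_l(L_{V_l}-\lambda_k)^{-1}\one_{V_l}+o(1)\Big).
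\]
In particular $(u,v)$ has norm $1+\mathcal{O}(\varepsilon^2)$. Integrating $(u,v)$, and using $\lambda_k-\lambda_k(s)=\ip{Jv}{\phi_k}$, we find that uniformly in $s$
\begin{align}
\frac{a_k(s)-a_k}{\varepsilon\,a_k}&\longrightarrow\sum_{i=1}^MG_{ki}\,(\kappa_i+\kappa_{M+i}),\label{lima}\\
\frac{\lambda_k-\lambda_k(s)}{\varepsilon^2a_k^2}&\longrightarrow\sum_{i=1}^MG_{ki}\,(\kappa_i^2+\kappa_{M+i}^2).\label{liml}
\end{align}
The matrix $G$ is invertible and $\kappa_i\neq\kappa_{M+i}$. So the right sides of \eqref{lima} and \eqref{liml} define a local diffeomorphism in $s$.

By stability of the Brouwer degree under uniform convergence, for large $\rho$ the image of the map given by the left sides has non-empty interior. The same is then true of $s\mapsto(\lambda_k(s),a_k(s))_{k\leq M}$. By Sard's theorem, this map has non-zero Jacobian at some interior point $s^*$. The inverse function theorem shows that $U(s^*)$ is $(R,\Lambda)$--flexible, with the $V_l$ as movable balls. Statements $(i)$ and $(ii)$ hold when $\rho$ is large. \qed

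\section{matching one band of the spectrum}\label{sec:band}

The following proposition is the inductive step. The sets $U_i$ in it need not be distinct. The set $D_i$ is the part which will be kept fixed in all later steps.

\begin{prop}\label{step}
There is a constant $C_0=C_0(d,\alpha)\geq2$ with the following property. Let $U_1,\dots,U_m$ be $(R,\Lambda)$--flexible sets with the same pairs below $\Lambda$ and with $|U_i|\leq \mathcal V$. If $d\geq2$, assume that every component of every $U_i$ has a point outside $\overline{B_R}$. Let $\delta>0$ and let $R'>R$ be sufficiently large.

Then there are $\Lambda'\in(\sqrt\gamma\,\Lambda,\gamma\Lambda)$, admissible sets $D_i$, and $(R',\Lambda')$--flexible sets $U_i'$ such that:
\begin{enumerate}
\item[$(i)$] $U_1',\dots,U_m'$ have the same pairs below $\Lambda'$, and $|U_i'|\leq C_0m\mathcal V$.
\item[$(ii)$] $D_i$ contains all components of $U_i$ except possibly the movable balls, and $D_i\cap B_R=U_i\cap B_R$. The sets $D_i\cap B_{R'}$ are pairwise distinct. If $d\geq2$, then $D_i$ is connected and has a point outside $\overline{B_{R'}}$.
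\item[$(iii)$] $U_i'$ is the union of $D_i$ and finitely many further components, which are balls outside $\overline{B_{R'}}$. The movable balls of $U_i'$ are among these.
\item[$(iv)$] $D_i$ and $U_i'$ have as many eigenvalues in $(0,\Lambda]$ as $U_i$ has. These eigenvalues are simple, and they and their means are within $\delta$ of those of $U_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The proof consists of finitely many \emph{moves} of the following kind. We enlarge one set of the list and make it $(R',\Lambda')$--flexible by Proposition \ref{flex}. The pairs which it shares, or is meant to share, with other sets are then slightly displaced. We adjust those other sets so that these pairs agree exactly, and we keep their remaining controlled pairs fixed.

The displacement that can be corrected depends only on the other sets, which the enlargement does not touch. In each move below, the displacement can be made arbitrarily small. So every move can be carried out, and the errors accumulated in the pairs can be made as small as we wish. We also keep the total volume added by Proposition \ref{flex} and Lemma \ref{join} below $\mathcal V$.

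\medskip
{\bf Step 1: raising the level.}
Choose $\Lambda'\in(\sqrt\gamma\,\Lambda,\gamma\Lambda)$ which is not an eigenvalue of any $U_i$. Let $R'$ be so large that $|B_{R'}\setminus B_R|>2m\mathcal V$. We treat $i=1,\dots,m$ in turn.

Choose a point $x_i\in B_{R'}\setminus\overline{B_R}$ outside $D_1\cup\dots\cup D_{i-1}$. This is possible because each of these sets has volume at most $2\mathcal V$. If $d=1$, let $\Gamma=\{x_i\}$. If $d\geq2$, let $\Gamma$ be a polygonal path in $\Rd\setminus\overline{B_R}$ which passes through $x_i$, through a point outside $\overline{B_{R'}}$, and through every component of the current $i$th set.

Apply Lemma \ref{join} to the current $i$th set, with a small neighbourhood $O$ of $\Gamma$ which does not meet $\overline{B_R}$. Call the result $D_i$. Since $|\Gamma|=0$, Lemma \ref{cont}$(ii)$ shows that the perturbation can be made arbitrarily small. In particular, $\Lambda'$ is still not an eigenvalue. Complete the move by making $D_i$ into an $(R',\Lambda')$--flexible set and adjusting the pairs below $\Lambda$ of the other sets.

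This gives $(ii)$. From now on we only add and translate balls outside $\overline{B_{R'}}$ which are disjoint from $D_i$, so $(iii)$ will hold as well.

All sets are now $(R',\Lambda')$--flexible and have the same pairs below $\Lambda$. Call a pair \emph{new} if its eigenvalue lies in $(\Lambda,\Lambda')$. By a further adjustment, we arrange that no two sets have a common eigenvalue in this interval. Each set has volume at most $2\mathcal V$, so by \eqref{count}
\begin{equation}\label{budget}
\sum_{\text{new pairs}}(1+\theta^2)\leq C\,m\mathcal V\Lambda^{d/\alpha},
\end{equation}
where $\theta$ denotes the size.

\medskip
{\bf Step 2: bringing the sizes into a fixed range.}
Suppose that one of the sets has a new pair with eigenvalue $\lambda$ and size $\theta$. Add to this set a distant translate of $W(\lambda,\beta)$ and complete the move. The second eigenvalue of $W(\lambda,\beta)$ is at least $\gamma\lambda>\Lambda'$. By Lemmas \ref{cont} and \ref{res}, the pair is replaced by two new pairs with eigenvalues arbitrarily close to $\lambda$ and sizes arbitrarily close to
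\begin{equation}\label{split}
\frac{\theta+\beta}{\sqrt2}\qquad\text{and}\qquad\frac{|\theta-\beta|}{\sqrt2}.
\end{equation}
The other pairs below $\Lambda'$ change arbitrarily little. We call this move a \emph{splitting}.

We first plan the splittings as if \eqref{split} were exact. A pair with $\beta/2\leq\theta\leq7\beta$ is left alone. A pair with $\theta<\beta/2$ is split once, and both resulting sizes lie in $[0.35\beta,1.1\beta]$. If $\theta>7\beta$, both sizes in \eqref{split} lie between $3\sqrt2\,\beta$ and $0.81\,\theta$. In this case we continue to split until all sizes are at most $7\beta$. Each splitting increases the sum of the squares of the sizes by $\beta^2$. So if $n$ splittings are used for this pair, then
\[
18\beta^2(n+1)\leq\theta^2+n\beta^2 .
\]
In every case a pair needs at most $1+\theta^2/\beta^2$ splittings, and the final sizes lie in $[0.35\beta,7\beta]$.

Now carry out this finite plan with sufficiently small errors. All new pairs then have sizes in the open interval $(\beta/3,8\beta)$. Their eigenvalues are still distinct and still lie in $(\Lambda,\Lambda')$. By \eqref{budget}, the number of splittings and the number of new pairs are both at most $Cm\mathcal V\Lambda^{d/\alpha}$.

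\medskip
{\bf Step 3: copying.}
Suppose that a new pair, with eigenvalue $\lambda$ and size $\theta$, belongs to some of the sets but not to the $i$th. Distinct pairs have distinct eigenvalues, so $\lambda$ is not an eigenvalue of the $i$th set. Add to that set a distant translate of $W(\lambda,\theta)$, whose second eigenvalue again exceeds $\Lambda'$. By Lemma \ref{cont}$(i)$, the pairs below $\Lambda'$ of the enlarged set are, up to an arbitrarily small error, its former pairs together with the missing one. Complete the move.

The pair in question now belongs to the $i$th set too, and all earlier coincidences are preserved. If the error is small, distinct pairs still have distinct eigenvalues, and the new pairs remain in the open ranges reached in Step 2. After finitely many such moves all the sets have the same pairs below $\Lambda'$. Call them $U_1',\dots,U_m'$.

In Steps 2 and 3, each set has received at most $Cm\mathcal V\Lambda^{d/\alpha}$ sets $W(\lambda,\theta)$. Each of these has volume at most $C\Lambda^{-d/\alpha}$. This proves the volume bound in $(i)$. Finally, $(iv)$ holds because the accumulated errors are arbitrarily small.
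\end{proof}

\section{proof of theorems \ref{T1} and \ref{T2}}\label{sec:proof}

Both theorems come from the same iteration. We begin with admissible sets $U_1,\dots,U_{m_0}$ and a radius $R_0$. If $d\geq2$, we assume that each set is connected and not contained in $\overline{B_{R_0}}$. Choose $0<\Lambda_0<\min_i\lambda_1(U_i)$. Then the sets are $(R_0,\Lambda_0)$--flexible with no movable balls.

For $j=0,1,2,\dots$ we apply Proposition \ref{step} to the current list. Before step $j\geq1$ we may repeat entries of the list, provided that its length $m_j$ is at most $2jm_0$. We obtain radii $R_j\uparrow\infty$, levels $\Lambda_j$ and volume bounds $\mathcal V_j$ with
\begin{equation}\label{growth}
\sqrt\gamma\,\Lambda_j<\Lambda_{j+1}<\gamma\Lambda_j,\qquad \mathcal V_0=\max_i|U_i|,\qquad \mathcal V_{j+1}=C_0m_j\mathcal V_j .
\end{equation}
Let $(\ell_{j,n},b_{j,n})$, $1\leq n\leq M_j$, be the common pairs below $\Lambda_j$ at the start of step $j$. In step $j$ we take $\delta=\delta_j=2^{-j-2}\min\{1,\Lambda_0\}$.

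A \emph{branch} is a choice of one entry from each list, each entry descending from the previous one. Along a branch, let $D^{(j)}$ be the set $D_i$ produced in step $j$. By $(ii)$ and $(iii)$ of Proposition \ref{step}, these sets increase with $j$, and their union $\Omega$ satisfies
\begin{equation}\label{local}
\Omega\cap B_{R_{j+1}}=D^{(j)}\cap B_{R_{j+1}}\qquad\text{for all }j .
\end{equation}
Hence $\Omega$ is smooth, and it is connected if $d\geq2$. It contains the initial set of the branch and agrees with it in $B_{R_0}$. Different branches give different sets, by \eqref{local} and Proposition \ref{step}$(ii)$.

\begin{lem}\label{limit}
The spectrum of $L_\Omega$ is discrete. The eigenvalues and the function $\Q{\Omega}$ do not depend on the branch. For all $t>0$,
\begin{equation}\label{final}
\Z{\Omega}+\Q{\Omega}\leq C\sum_{j=0}^\infty(1+\mathcal V_{j+1})^2\Lambda_j^{d/\alpha}e^{-t\Lambda_j/2}<\infty .
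\end{equation}
\end{lem}

\begin{proof}
By \eqref{growth}, $\log\mathcal V_j=\mathcal{O}(j\log j)$, whereas $\Lambda_j$ grows geometrically. So the series in \eqref{final} converges.

Every set of every list contains one of the initial sets, and therefore $M_j\to\infty$. By Proposition \ref{step}$(iv)$, the pair $(\ell_{j,n},b_{j,n})$ has a limit $(\ell_n,b_n)$ as $j\to\infty$. The $n$th pair of $D^{(j)}$ has the same limit along every branch.

Suppose that $M_j<n\leq M_{j+1}$. Then $\ell_{j+1,n}>\Lambda_j$, and $b_{j+1,n}^2\leq\mathcal V_{j+1}$ by \eqref{count}. By the choice of the $\delta_k$, for every $k>j$ the $n$th pair $(\lambda,a)$ of $D^{(k)}$ satisfies
\begin{equation}\label{dom}
\lambda\geq\Lambda_j/2,\qquad a\leq1+\mathcal V_{j+1}^{1/2}.
\end{equation}
Also $M_0=0$, and $M_{j+1}\leq C\mathcal V_{j+1}\Lambda_j^{d/\alpha}$ by \eqref{count}.

Every finite-dimensional subspace of $C_c^\infty(\Omega)$ lies in some $C_c^\infty(D^{(j)})$. So the $n$th min--max value of $L_\Omega$ equals $\lim_j\lambda_n(D^{(j)})=\ell_n$. By \eqref{dom}, $\ell_n\to\infty$. Thus the spectrum is discrete and $\lambda_n(\Omega)=\ell_n$.

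The paths of ${\bf X}$ are bounded on bounded time intervals. By \eqref{local}, the events $\{\tau_{D^{(j)}}>t\}$ therefore increase to $\{\tau_\Omega>t\}$, and $\Q{D^{(j)}}\uparrow\Q{\Omega}$. In the expansion \eqref{Qsum} of $\Q{D^{(j)}}$, the terms with $n>M_j$ contribute at most $\mathcal V_{j+1}e^{-t\Lambda_j}$, which tends to zero. For the other terms we use \eqref{dom} and dominated convergence. We obtain
\[
\Q{\Omega}=\sum_{n=1}^\infty b_n^2\,e^{-t\ell_n},
\]
which does not depend on the branch. The bound \eqref{final} follows from \eqref{dom} and the bound on $M_{j+1}$.
\end{proof}

\medskip
{\bf Proof of Theorem \ref{T2}:}
Start from the given sets with $R_0=R$, and never repeat an entry. There are $m$ branches, and by Lemma \ref{limit} they give sets $\Omega_1,\dots,\Omega_m$ with the same spectrum and the same spectral heat content. Here $\mathcal V_{j+1}=(C_0m)^{j+1}\mathcal V_0=\mathcal{O}(\Lambda_j^q)$, where $q=2\log(C_0m)/\log\gamma$. Since $\Lambda_j$ grows geometrically, the series in \eqref{final} is $\mathcal{O}(t^{-p})$ with $p=2q+d/\alpha$. \qed

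\medskip
{\bf Proof of Theorem \ref{T1}:}
Start from a single set $U$ with $0\in\partial U$. If $d=1$ it is an interval, and if $d\geq2$ it is an ellipsoid with distinct semi-axes. Choose $R_0$ so small that $U\not\subset\overline{B_{R_0}}$. Before step $j$, double every entry of the list if $j$ is a power of two. Then $m_j\leq2j$ for $j\geq1$, and the set of branches has the cardinality of the continuum. Lemma \ref{limit} gives $(i)$ and $(ii)$.

The numbers $\mathcal V_j$ are known in advance from \eqref{growth}. We may therefore choose the radii so that $h(R_j)\geq\mathcal V_{j+1}$ for $j\geq1$. If $R_j\leq r\leq R_{j+1}$ with $j\geq1$, then \eqref{local} gives
\[
|\Omega\cap B_r|\leq|D^{(j)}|\leq\mathcal V_{j+1}\leq h(r).
\]
This is $(iii)$.

It remains to deal with congruence. Fix one of the sets $\Omega$, and let $\mathcal G$ be the set of isometries $g$ of $\Rd$ with $g(\Omega)\cap B_{R_0}=U\cap B_{R_0}$. Every set of our construction which is congruent to $\Omega$ has the form $g(\Omega)$ with $g\in\mathcal G$.

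Suppose that $g,g'\in\mathcal G$ and that $g'g^{-1}$ is close to the identity. Then $g'g^{-1}$ maps $\partial U\cap B_{R_0/2}$ into $\partial U$. If $d=1$, it is a small translation which sends $0$ into $\partial U$, so it is the identity. If $d\geq2$, it maps $U$ onto itself, because two ellipsoids which share an open piece of boundary coincide. The symmetry group of $U$ is finite, so again $g'=g$.

Thus $\mathcal G$ is discrete, and hence countable. Each congruence class therefore contains only countably many of our sets. Choosing one set from each class leaves a family of the cardinality of the continuum. \qed

\end{document}
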